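# The whole course of an epidemic in the Boltzmann–SIR model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Boltzmann–SIR equations of Pulvirenti and Simonella from their stochastic particle system, for a gas in thermal equilibrium, with vanishing interaction range and uniformly in time. One infected particle is enough: the infection either stays finite or, after a random delay of order $\log N$, follows a distinguished kinetic solution down to its final size. The threshold is an eigenvalue which, for hard spheres, differs from the Kermack–McKendrick one.

**Keywords.** Boltzmann equation; SIR model; stochastic particle system; branching process; final size.

## 1. Boltzmann–SIR equations

Each of the $N$ particles of a gas carries a label $S$ (susceptible), $I$ (infected) or $R$ (recovered). A collision between $S$ and $I$ infects the former with probability $\beta\in(0,1]$, and infected particles recover at rate $\gamma>0$. For this situation Pulvirenti and Simonella [PS] proposed, and derived formally, the equations

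$$
\begin{cases}
Df_S=Q(f_S,f)-\beta Q_+(f_S,f_I)\\
Df_I=Q(f_I,f)+\beta Q_+(f_S,f_I)-\gamma f_I\\
Df_R=Q(f_R,f)+\gamma f_I
\end{cases}\tag{1.1}
$$

where $D=\partial_t+v\cdot\nabla_x$, $f=f_S+f_I+f_R$, and

$$
Q_+(f,g)=\iint B\,f(v')g(v'_*)\,d\omega\,dv_*,\qquad Q(f,g)=Q_+(f,g)-f(v)\iint B\,g(v_*)\,d\omega\,dv_*.
$$

Here $v'=v-\omega[\omega\cdot(v-v_*)]$ and $v'_*=v+v_*-v'$.

A kinetic limit at fixed times misses both ends of an epidemic. An outbreak caused by one individual needs a time of order $\log N$ to become visible, and the final size requires $t\to\infty$ before $N\to\infty$. Theorems 2 and 3 below give a rigorous limit that covers both. We begin with the properties of (1.1) on which they rest.

We work with $z=(x,v)\in\mathbb T^3\times\mathbb R^3$ and

$$
B=\pi^{-1}|v-v_*|^{b-1}\big(\omega\cdot(v-v_*)\big)_+,\qquad 0\le b\le1 .
$$

Thus $\int B\,d\omega=|v-v_*|^b$; hard spheres have $b=1$ and Maxwell molecules $b=0$. For these kernels $v'$ is uniformly distributed on the sphere with diameter $[v,v_*]$, and so is $v'_*$.

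Throughout, the gas as a whole is in equilibrium: $f=M$, the standard Gaussian. The labels may be distributed arbitrarily in phase space. Writing $(f_S,f_I,f_R)=M\,(s,u,r)$, we obtain

$$
Ds=Ls-\beta\Gamma(s,u),\qquad Du=Lu+\beta\Gamma(s,u)-\gamma u,\qquad Dr=Lr+\gamma u, \tag{1.2}
$$

with

$$
\Gamma(s,u)=\iint B\,M(v_*)\,s(v')u(v'_*)\,d\omega\,dv_*,\qquad Kg=\Gamma(g,1)=\Gamma(1,g),\qquad L=K-\nu,
$$

and $\nu=K1\asymp\langle v\rangle^b$, $\langle v\rangle=(1+|v|^2)^{1/2}$. A *solution* is a triple $F=(s,u,r)$ of nonnegative functions with sum 1 satisfying (1.2) weakly or, equivalently, along characteristics.

Set $dm=M\,dx\,dv$, $(g,g')=\int gg'\,dm$ and $\|g\|_n=\int|g|\langle v\rangle^n dm$. The integrals of $s,u,r$ against $m$ are denoted by $S,I,R$. Let $\alpha(p)$ be the top of the spectrum of the self-adjoint operator $L+pK$ on $L^2(M)$, and let $\psi_p$ be its positive normalized eigenfunction (Lemma 1). Put

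$$
\lambda=\alpha(\beta)-\gamma,\qquad \psi=\psi_\beta .
$$

**Theorem 1.**

(i) *Every initial datum has a unique solution. It converges in $L^1(m)$ to a constant state $(S_\infty,0,1-S_\infty)$. If $I(0)>0$, then*

$$
\alpha(\beta S_\infty)<\gamma. \tag{1.3}
$$

(ii) *Let $\lambda>0$. For each $w\ge0$ there is exactly one solution $F^w$, defined for all $t\in\mathbb R$, such that*

$$
S(t)\to1,\qquad e^{-\lambda t}(u(t),\psi)\to w\qquad\text{as } t\to-\infty. \tag{1.4}
$$

*It does not depend on $x$. Moreover $F^0=(1,0,0)$, and $F^w(t)=F^1(t+\lambda^{-1}\log w)$ for $w>0$.*

We call $F^1$ the epidemic curve and write $S_*$ for its final susceptible fraction. By (1.3), $S_*<1$. The two existence claims will come out of the particle limit in Section 2. The rest is proved in this section.

### 1.1 The linear problem

Let $U^p_t$ be the positive semigroup solving $Dg=(L+pK)g$, and set $U_t=U_t^0$. The latter is the Markov semigroup of the linear Boltzmann equation. The adjoint $U_t^{p*}$ is obtained by reversing velocities, so it obeys the same estimates.

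**Lemma 1.** *Let $p\in[0,1]$. Then $\alpha(p)$ is a simple eigenvalue, $\psi_p$ is continuous and radial, and $c\le\psi_p\le C\langle v\rangle^4$. For some $\kappa>0$,*

$$
(L+pK)\langle v\rangle^n\le C_n-c_n\langle v\rangle^{n+b}\qquad(n\ge4), \tag{1.5}
$$

$$
U_4g(x,v)\ge c\,e^{-C|v|}\int_{\{|v|\le1\}}g\,dm\qquad(g\ge0), \tag{1.6}
$$

$$
\big\|e^{-\alpha(p)t}U_t^pg-(g,\psi_p)\psi_p\big\|_6\le Ce^{-\kappa t}\|g\|_6. \tag{1.7}
$$

*Proof.* Put $E=\langle v\rangle^2+\langle v_*\rangle^2$. The variable $\langle v'\rangle^2$ is uniform on a subinterval of $[0,E]$ centred at $E/2$. By convexity, the mean of $\langle v'\rangle^n$ is at most $E^{n/2}/(1+n/2)\le E^{n/2}/3$. Since $(1+p)/3<1$, (1.5) follows.

In particular $U_t\langle v\rangle^n\le C\langle v\rangle^n$. For $b>0$, Jensen's inequality turns (1.5) into $\dot y\le C-cy^{1+b/4}$ for $y=U_t\langle v\rangle^4$, whence

$$
\sup_v U_1\langle v\rangle^4<\infty\qquad(b>0). \tag{1.8}
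$$

Carleman's representation gives $Kg(v)=\int k(v,v')g(v')\,dv'$, with

$$
k(v,v')=\frac1{\pi|v-v'|}\int_{y\perp v-v'}\big(|v-v'|^2+|y|^2\big)^{\frac{b-1}2}M(v'+y)\,dy .
$$

Consequently

$$
0<k\le \frac{C}{|v-v'|}\,e^{-\frac12(|v-v'|-|v|)_+^2},\qquad\text{and}\quad k\ge c\langle v\rangle^{-2}\ \text{ if }|v'|\le1. \tag{1.9}
$$

The operator $K$ is compact on $L^2(M)$ [Gr], and (1.9) shows that it maps $L^2(M)$ into continuous functions. Testing with $1$ gives $\alpha(p)\ge0>-\inf\nu$. By Weyl's theorem $\alpha(p)$ is an isolated eigenvalue. Since $k>0$, it is simple, and $\psi_p=(1+p)K\psi_p/(\nu+\alpha(p))$ is positive, continuous and radial.

For $b=0$ we have $\psi_p=1$. For $b>0$, the bound $\psi_p\ge e^{-\alpha(p)}U_1\psi_p$ and (1.8) give $\psi_p\ge c$. For the upper bound, choose a ball outside which $(L+pK)\langle v\rangle^4\le0$. Take $C$ so large that $g=(\psi_p-C\langle v\rangle^4)_+$ vanishes on that ball. On $\{g>0\}$ we have $(L+pK)g\ge\alpha(p)\psi_p\ge\alpha(p)g$. So $g$ maximizes the quadratic form and is a multiple of $\psi_p$. This forces $g=0$.

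To get (1.6), keep in the Duhamel series only the histories with two jumps, at times $t_1\in[0,1]$ and $t_2\in[3,4]$, to velocities $v_1,v_2$ in the unit ball. Use (1.9), and note that $(t_2-t_1)v_1$ covers the torus.

Finally, $P_t\phi=e^{-\alpha(p)t}\psi_p^{-1}U_t^{p*}(\psi_p\phi)$ is a Markov semigroup with invariant law $\psi_p^2m$. By (1.5), $V=\langle v\rangle^6/\psi_p$ satisfies $P_tV\le e^{-ct}V+C$. The sublevel sets of $V$ have bounded velocities. On each of them, (1.6) and $U^p\ge U$ bound $P_4(z,\cdot)$ from below by a fixed positive measure. Under these two conditions Harris' theorem [HM] gives exponential convergence in the total variation norm with weight $V$. Applied to the measure $g\psi_p m$, this is (1.7). ∎

### 1.2 Uniqueness and the epidemic curve

For two solutions $F,\tilde F$, set $\delta_s=|s-\tilde s|$, and define $\delta_u,\delta_r$ likewise. We have $Ls-\beta\Gamma(s,u)=\Gamma(s,1-\beta u)-\nu s$ and $\beta u\le1$. Hence

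$$
\begin{aligned}
D\delta_s&\le L\delta_s-\beta\Gamma(\delta_s,\tilde u)+\beta K\delta_u,\\
D\delta_u&\le(L+\beta K-\gamma)\delta_u+\beta\Gamma(\delta_s,\tilde u),\\
D\delta_r&\le L\delta_r+\gamma\delta_u .
\end{aligned}\tag{1.10}
$$

The half-sum $\delta=(\delta_s+\delta_u+\delta_r)/2$ dominates $\delta_u$. So $D\delta\le(L+\beta K)\delta$, and

$$
\frac d{dt}(\delta,\psi)\le\alpha(\beta)\,(\delta,\psi). \tag{1.11}
$$

This proves uniqueness in (i). Also, $Du\le(L+\beta K-\gamma)u$ and (1.5) give

$$
\frac d{dt}\|u\|_n\le CI-c\|u\|_n\qquad(n\ge4). \tag{1.12}
$$

Now let $F$ satisfy (1.4). Then $I(t)\le Ce^{\lambda t}$ for $t\le0$, and (1.12) gives $\|u(t)\|_6\le Ce^{\lambda t}$. Let $\tau\to-\infty$ in the inequality $u(t)\le e^{-\gamma(t-\tau)}U^\beta_{t-\tau}u(\tau)$. By (1.7),

$$
u(t)\le we^{\lambda t}\psi . \tag{1.13}
$$

Suppose that $\tilde F$ satisfies (1.4) with the same $w$. Then (1.4) and (1.13) give $(\delta_u,\psi)=o(e^{\lambda t})$ as $t\to-\infty$, and also $\|\delta_s\|_0\to0$. Integrating (1.10) from $-\infty$, and using (1.13) for $\tilde u$, we get

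$$
(\delta_u(t),\psi)\le Ce^{\lambda t}\int_{-\infty}^t\|\delta_s\|_5\,d\tau,\qquad \|\delta_s(t)\|_0\le C\int_{-\infty}^t\|\delta_u\|_1\,d\tau .
$$

For $|g|\le1$ and any $\varepsilon\in(0,1)$, Hölder's inequality gives $\|g\|_n\le C_{n,\varepsilon}\|g\|_0^{1-\varepsilon}$. Hence a bound $(\delta_u,\psi)=O(e^{\xi t})$ with $\xi>0$ improves to one with exponent $\lambda+(1-\varepsilon)^2\xi$. This exceeds $\xi+\lambda/2$ for small $\varepsilon$. By iteration, $(\delta,\psi)=O(e^{\xi t})$ as $t\to-\infty$ for every $\xi$. Taking $\xi>\alpha(\beta)$ in (1.11) yields $\delta=0$.

This is the uniqueness in (ii). The remaining properties of $F^w$ follow from it, by invariance under translations in $x$ and $t$.

### 1.3 Herd immunity

Since $\dot R=\gamma I$, the function $I$ is integrable on $[0,\infty)$. By (1.12), each $\|u\|_n$ is integrable and tends to zero. The fraction $S(t)$ decreases to a limit $S_\infty$. Duhamel's formula and (1.7) with $p=0$ give

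$$
\|s(t)-S(t)\|_6\le Ce^{-\kappa t}+C\int_0^te^{-\kappa(t-\tau)}\|u(\tau)\|_7\,d\tau . \tag{1.14}
$$

The right side tends to zero and is integrable in $t$. This proves the convergence in (i).

It remains to prove (1.3), whose strictness is essential in Section 2. Let $I(0)>0$ and $\varphi=\psi_{\beta S_\infty}$. Consider the functional

$$
\mathcal H(t)=\int\varphi^2\log u(t)\,dm,
$$

of the kind used by Donsker and Varadhan [DV]. Since $u(t)\ge e^{-\gamma t}U_tu(0)$ and $k>0$, (1.6) shows that $\mathcal H$ is finite for $t\ge5$. By Jensen's inequality, $\mathcal H(t)\le\log(u,\varphi^2)\to-\infty$.

Write $d\Xi=BM(v)M(v_*)\,d\omega\,dv_*\,dv\,dx$, and let primes and stars indicate the velocity argument. The transport term integrates to zero, so

$$
\dot{\mathcal H}=\int\varphi^2\,\frac{u'+\beta s'u'_*}{u}\,d\Xi-(\nu\varphi,\varphi)-\gamma .
$$

The measure $\Xi$ is invariant under the two maps sending $(v,v_*,v',v'_*)$ to $(v',v'_*,v,v_*)$ and to $(v'_*,v',v_*,v)$. Symmetrize the term with $u'$ by the first map and the term with $u'_*$ by the second. The inequality of arithmetic and geometric means then eliminates $u$:

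$$
\dot{\mathcal H}\ge\int\Big(\varphi\varphi'+\beta\varphi\varphi'_*\sqrt{s's_*}\Big)\,d\Xi-(\nu\varphi,\varphi)-\gamma .
$$

Now $\sqrt{s's_*}\ge S_\infty-|s'-S(t)|-|s_*-S(t)|$, and $\int\varphi\varphi'd\Xi=\int\varphi\varphi'_*d\Xi=(\varphi,K\varphi)$. Therefore

$$
\dot{\mathcal H}\ge\alpha(\beta S_\infty)-\gamma-C\|s-S(t)\|_6 .
$$

If $\alpha(\beta S_\infty)\ge\gamma$, then (1.14) would keep $\mathcal H$ bounded below, a contradiction. This proves (1.3).

### 1.4 Comparison with the Kermack–McKendrick equations

For $b=0$ we have $\alpha(p)=p$ and $\psi=1$. By uniqueness, the epidemic curve is the classical one [KMK], and $S_*=e^{-\beta(1-S_*)/\gamma}$.

For $b>0$, the approximation $f_A\approx A(t)M$ leads to the classical equations with infection rate $\beta\bar\nu$, where $\bar\nu=(\nu,1)$; see [CPS2]. This gives the wrong threshold. The constant $1$ has Rayleigh quotient $p\bar\nu$, but it is not an eigenfunction for $p>0$, because $\nu$ is not constant. Thus

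$$
\alpha(p)>p\bar\nu\qquad(0<p\le1).
$$

Suppose $\beta\bar\nu\le\gamma<\alpha(\beta)$. The classical formula predicts $S_\infty\to1$ as $S(0)\to1$. By contrast, (1.3) and the continuity of $\alpha$ keep $S_\infty$ away from 1 however small $I(0)>0$ is.

No other constant can replace $\bar\nu$. First-order perturbation theory gives $\alpha'(0)=\bar\nu$, so $\alpha$ is not linear. Hence the classical final size formula, suggested in [PS, Section 1.3], does not extend to hard spheres.

## 2. Particle systems

### 2.1 Stochastic particle system

The process is that of [PS, Section 2.1], except that the interaction range shrinks with $N$. Let $h$ be an even, Lipschitz, compactly supported probability density. Let $h_\ell$ be the periodization of $\ell^{-3}h(\cdot/\ell)$, where

$$
\ell=\ell_N\to0,\qquad \ell\ge N^{-a}\quad\text{for some }a<\tfrac1{12}.
$$

Particles fly freely between collisions. Each pair $\{i,j\}$ collides at rate $N^{-1}h_\ell(x_i-x_j)B\,d\omega$, and the labels react as in Section 1.

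At time zero, $(z_1,\dots,z_N)$ has law $m^{\otimes N}$, and the labels may depend on this configuration in any way. The labels do not affect the motion, which preserves $m^{\otimes N}$.

Let $\mathcal S,\mathcal I,\mathcal R$ be the three sets of particles. Define $\mu_S=N^{-1}\sum_{i\in\mathcal S}\delta_{z_i}$, and similarly $\mu_I,\mu_R$. Their masses are $S^N,I^N,R^N$, and their sum is $\mu$. We compare $\mu^N=(\mu_S,\mu_I,\mu_R)$ with $(sm,um,rm)$ using the sum $d$ of the three bounded Lipschitz distances.

**Theorem 2.** *Suppose that $\mu^N(0)\to F(0)$ in probability, with $I(0)>0$, and let $F$ solve (1.2). Then*

$$
\sup_{t\ge0}\mathbb E\,d(\mu^N(t),F(t))\to0,\qquad \sup_{t\ge0}|A^N(t)-A(t)|\to0\ \text{ in probability}\quad(A=S,I,R).
$$

*In particular $S^N(\infty)\to S_\infty$. With probability tending to one, the infection is extinct by time $C\log N$.*

For a single initial case we need a branching process. An individual of velocity $v$ dies at rate $\gamma$. At rate $BM(v_*)\,d\omega\,dv_*$ it jumps to $v'$ and, with probability $\beta$, gives birth to an individual of velocity $v'_*$. The ancestor's velocity has law $M$. Let $q$ be the extinction probability, and let $\mathsf Y(t)$ be the sum of $\psi$ over the living individuals. In the particle system, set $Y(t)=\sum_{j\in\mathcal I(t)}\psi(v_j(t))$.

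**Theorem 3.** *Suppose that initially particle 1 is infected and all the others are susceptible.*

(i) *If $\lambda\le0$, then $q=1$ and the number of particles ever infected is tight as $N\to\infty$.*

(ii) *If $\lambda>0$, then $W=\lim_{t\to\infty}e^{-\lambda t}\mathsf Y(t)$ exists and $\mathbb P(W=0)=q<1$. Put*

$$
t_N=\lambda^{-1}\log N,\qquad W_N=N^{-1/2}\,Y(t_N/2).
$$

*Then $W_N\to W$ in law and $\mathbb P(W_N=0)\to q$. Let $A^w$ denote the fractions of $F^w$. For each $T$ and $A=S,I,R$, in probability,*

$$
\sup_{|t|\le T}d\big(\mu^N(t_N+t),F^{W_N}(t)\big)\to0,\qquad \sup_{t\ge0}\big|A^N(t)-A^{W_N}(t-t_N)\big|\to0 . \tag{2.1}
$$

*In particular, the law of $S^N(\infty)$ tends to $q\,\delta_1+(1-q)\,\delta_{S_*}$. With probability tending to one, the infection is extinct by time $C\log N$.*

A major outbreak is thus the curve $F^1$ delayed by $\lambda^{-1}\log(N/W_N)$.

### 2.2 Estimates from equilibrium

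Call a random variable *small* if, for some $c>0$, each of its $L^k$ norms ($k<\infty$) is at most $C_kN^{-c}$, uniformly in parameters such as time. The letter $\eta$ denotes nonnegative small variables. Smallness is preserved by:

- taking maxima over polynomially many indices;
- integrating over a time interval of length $\log^2N$;
- multiplying by a power of $\max_i\langle v_i(t)\rangle$.

At each fixed time the $z_i$ are independent. Moreover $\ell^{-6}N^{-1/2}$ is a negative power of $N$ or less. Conditioning on $z_i$ and applying Rosenthal's inequality therefore gives

$$
\max_i\Big|\frac1N\sum_{j\ne i}\Psi(z_i,z_j)-\int\Psi(z_i,z_*)\,m(dz_*)\Big|\le\eta
\quad\text{if }|\Psi|\le C\ell^{-6}\langle v\rangle^n\langle v_*\rangle^n. \tag{2.2}
$$

No label appears in (2.2), so we need not control correlations between labels.

For a test function $\phi$, define

$$
G\phi(z,z_*)=h_\ell(x-x_*)\int B\,\phi(x,v')\,d\omega,\qquad J(\phi)=\frac1{N^2}\sum_{i\in\mathcal S,\,j\in\mathcal I}G\phi(z_i,z_j).
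$$

Integrating $G\phi$ against $m(dz_*)$ gives $K\phi(z)$. Integrating it against $m(dz)$ gives $K_\ell\phi(z_*)$, where $K_\ell\phi=h_\ell*_xK\phi$. By (2.2),

$$
0\le J(\phi)\le\mu_I(K_\ell\phi)+\eta\qquad\text{if }0\le\phi\le C\ell^{-3}\langle v\rangle^n. \tag{2.3}
$$

Let $\phi(t,z)$ be absolutely continuous along characteristics, with $|\phi|+|D\phi|\le C\ell^{-3}\langle v\rangle^n$. On time intervals of length at most $\log^2N$, Dynkin's formula gives

$$
\begin{aligned}
d\mu_S(\phi)&=\big[\mu_S((D+L)\phi)-\beta J(\phi)\big]dt,\\
d\mu_I(\phi)&=\big[\mu_I((D+L-\gamma)\phi)+\beta J(\phi)\big]dt,\\
d\mu_R(\phi)&=\big[\mu_R((D+L)\phi)+\gamma\mu_I(\phi)\big]dt,
\end{aligned}\tag{2.4}
$$

up to errors whose supremum over the interval is small. Indeed, (2.2) replaces the collision partners by $m$. The martingale terms have jumps of size $O(\ell^{-3}/N)$ and total rate $O(N)$, up to powers of the velocities. By the Burkholder–Rosenthal inequality, their $L^k$ norms are $O(\ell^{-3}N^{-1/2}\log N)$.

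We shall also follow the unnormalized sums $X_\Phi=\sum_{j\in\mathcal I}\Phi(v_j)$, for $\Phi$ of polynomial growth. If $\mathcal L$ denotes the generator, (2.2) gives

$$
\mathcal LX_\Phi=\sum_{j\in\mathcal I}\Big[(L-\gamma)\Phi(v_j)+\frac\beta N\sum_{i\in\mathcal S}G\Phi(z_i,z_j)+O(\eta)\Big],
\qquad \frac1N\sum_{i\ne j}G\Phi(z_i,z_j)=K\Phi(v_j)+O(\eta). \tag{2.5}
$$

An infected particle sees only its neighbours within a distance of order $\ell$. The next lemma controls their labels. Write $\phi_y(z)=h_\ell(x-y)g(v)$, where $g\ge0$ has polynomial growth.

**Lemma 2.** (a) *Fix $T>0$, and let $0\le\phi\le C\ell^{-3}\langle v\rangle^n$. For $t\ge T$,*

$$
\mu_S(t)(\phi)\le S^N(t-T)\,m(\phi)+Ce^{-\kappa T}\|\phi\|_6+\eta,
$$

*where the constant in the second term is independent of $T$ and $\phi$. For $\phi=\phi_y$, this holds simultaneously for all $y$.*

(b) *In the setting of Theorem 3, for $t\le\log^2N$,*

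$$
\sup_y\,(\mu_I+\mu_R)(t)(\phi_y)\le C\int_0^t\big(1+(t-\tau)^{-3/4}\big)I^N(\tau)^{1/5}\,d\tau+\eta .
$$

*Proof.* It suffices to treat one value of $y$. We can then take the maximum over a grid of mesh $1/N$, since $h_\ell$ has Lipschitz constant $O(\ell^{-4})$. We use (2.4) with the test function $U^*_{t-\tau}\phi$, which is annihilated by $D+L$.

(a) Dropping the term $J\ge0$ gives

$$
\mu_S(t)(\phi)\le S^N(t-T)\,m(\phi)+\mu(t-T)\big(|U_T^*\phi-m(\phi)|\big)+\eta .
$$

Now apply (2.2), and then (1.7) with $p=0$.

(b) Add the last two equations of (2.4). The initial term is at most $C\ell^{-3}\langle v_1\rangle^n/N$, which is small. By (2.3), Hölder's inequality and (2.2), the source term satisfies

$$
J(U^*_\sigma\phi_y)\le (I^N)^{1/5}\,\|K_\ell U^*_\sigma\phi_y\|_{L^{5/4}(m)}+\eta,\qquad\sigma=t-\tau .
$$

Convolution with $h_\ell$ is a contraction, so it remains to show

$$
\|KU_\sigma^*\phi_y\|_{L^{5/4}(m)}\le C(1+\sigma^{-3/4}). \tag{2.6}
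$$

By (1.9), $k(v,v')g(v')\le C\langle v\rangle^{n'}\Theta(v-v')$ for some $n'$, where $\Theta(v)=|v|^{-1}\langle v\rangle^{-4}$. Let $\phi_y^\sigma(x,v)=\phi_y(x+\sigma v,v)$. As a function of $x$, $K\phi_y^\sigma$ is bounded by $C\langle v\rangle^{n'}$ times an average of translates of the periodization of $\sigma^{-3}\Theta(\cdot/\sigma)$.

The function $\Theta$ is radially decreasing and lies in $L^1\cap L^{4/3}$. In the periodization, the nearest image has $L^{4/3}$ norm at most $C\sigma^{-3/4}$, and the others sum to at most $C\|\Theta\|_{L^1}$. Hence

$$
\|K\phi_y^\sigma\|_{L^{4/3}(m)}\le C(1+\sigma^{-3/4}).
$$

Duhamel's formula reads

$$
U^*_\sigma\phi_y=e^{-\nu\sigma}\phi_y^\sigma+\int_0^\sigma U^*_{\sigma-\sigma'}K\big(e^{-\nu\sigma'}\phi_y^{\sigma'}\big)\,d\sigma' .
$$

Here $U^*$ is a contraction on $L^{4/3}(m)$, and $\inf\nu>0$. Moreover $K$ maps $L^{4/3}(m)$ boundedly into $L^{5/4}(m)$. This follows from $|K\phi|^{5/4}\le\nu^{1/4}K|\phi|^{5/4}$, the symmetry of $K$, and Hölder's inequality. These facts give (2.6). ∎

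### 2.3 Bounded time intervals

**Lemma 3.** *Let $\tau_N$ be deterministic, with either $\tau_N=0$ or $\tau_N\to\infty$. The processes $\mu^N(\tau_N+\cdot)$ are tight for locally uniform weak convergence. Every limit is almost surely a solution of (1.2), on $[0,\infty)$ or on $\mathbb R$ respectively.*

*Proof.* For $\phi\in C_c^1$, the drifts in (2.4) are bounded by $C+\eta$. This gives equicontinuity in probability. Since $\mu(t)\to m$, we obtain tightness, and every limit has the form $(sm,um,rm)$ with $s+u+r=1$. The linear terms pass to the limit by uniform integrability.

Only $\int J(\phi)\,dt$ needs care. By stationarity, we may approximate $\int B\phi(x,v')\,d\omega$ in $L^1(M(v)M(v_*)\,dx\,dv\,dv_*)$ by finite sums of smooth, compactly supported products $\chi(z)\chi_*(v_*)$. If $h_\ell$ is replaced by $h_{\ell'}$ with $\ell'$ fixed, weak convergence identifies the limit. We can then let $\ell'\to0$, because $s$ and $u$ are bounded. So it is enough to prove, on any bounded time interval,

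$$
\lim_{\ell'\to0}\limsup_{N}\,\mathbb E\Big|\int\frac1{N^2}\sum_{i\in\mathcal S,\,j\in\mathcal I}(h_\ell-h_{\ell'})(x_i-x_j)\,\chi(z_i)\chi_*(v_j)\,dt\Big|=0. \tag{2.7}
$$

Cut the interval into windows of length $\varepsilon$. In each window, freeze the labels and the factors $\chi,\chi_*$, and let the particles fly freely. The expected number of particles that collide or recover in the window is at most $C\varepsilon N$. By (2.2), the row sums $N^{-1}\sum_{j\ne i}(h_\ell+h_{\ell'})(x_i-x_j)$ are at most $2+\eta$, for both the true and the free positions. The total expected error is therefore at most $C\varepsilon+o(1)$.

In each window, what remains is a bilinear form in bounded weights, with symmetric kernel

$$
\Omega(z,z_*)=\int_0^\varepsilon(h_\ell-h_{\ell'})\big(x-x_*+\sigma(v-v_*)\big)\,d\sigma .
$$

It is bounded by a constant times

$$
N^{-2}\max_{\mathcal A,\mathcal B}\Big|\sum_{i\in\mathcal A,\,j\in\mathcal B,\,i\ne j}\Omega(z_i,z_j)\Big|,
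$$

where the maximum is over all sets of particles. We apply the sampling lemma of Borgs, Chayes, Lovász, Sós and Vesztergombi [Lo, Lemma 10.6]. For independent $z_i$ and a bounded symmetric kernel, it states that, with probability at least $1-4e^{-\sqrt N/10}$, this quantity is at most

$$
\sup_{E,E'}\Big|\int_{E\times E'}\Omega\,dm\,dm\Big|+8N^{-1/4}\|\Omega\|_\infty .
$$

The last term tends to zero because $a<1/12$.

The first term is estimated by velocity averaging [GLPS]. Let $e_\xi(v)$, $\xi\in\mathbb Z^3$, be the Fourier coefficients in $x$ of $\mathbf 1_E$. Put $\rho_\xi(\sigma)=\int e_\xi(v)e^{-2\pi i\sigma\xi\cdot v}M\,dv$, and define $\rho'_\xi$ from $E'$ in the same way. Plancherel's theorem in the direction of $\xi$ gives

$$
\int_{\mathbb R}|\rho_\xi|^2d\sigma\le\frac C{|\xi|}\int|e_\xi|^2M\,dv\qquad(\xi\neq0).
$$

Also $|\hat h_\ell(\xi)-\hat h_{\ell'}(\xi)|\le C(\ell+\ell')|\xi|$. By the Cauchy–Schwarz inequality and Parseval's identity,

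$$
\Big|\int_{E\times E'}\Omega\,dm\,dm\Big|\le\sum_{\xi\ne0}|\hat h_\ell(\xi)-\hat h_{\ell'}(\xi)|\int_0^\varepsilon|\rho_\xi||\rho'_\xi|\,d\sigma\le C(\ell+\ell').
$$

The upper limit in $N$ in (2.7) is thus at most $C\varepsilon+C\ell'/\varepsilon$. Take $\varepsilon$ of order $\sqrt{\ell'}$. ∎

Any datum $F(0)$ can be realized by labelling the particles independently with probabilities $s(0,z_i),u(0,z_i),r(0,z_i)$. So Lemma 3 gives the existence claim of Theorem 1(i). Together with uniqueness, it also proves Theorem 2 on bounded time intervals.

### 2.4 The end of the epidemic

**Lemma 4.** *Let $\theta\in[0,1]$ satisfy $\alpha(\beta\theta)<\gamma$. There exist $T_0$ and $C$ such that the following holds for every $\varepsilon\in(0,1)$ and all deterministic times $\tau_N\ge T_0$. Outside an event of probability $\varepsilon+o(1)$, the inequality $S^N(\tau_N-T_0)\le\theta$ implies*

$$
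I^N(\tau_N+C\log N)=0,\qquad R^N(\infty)-R^N(\tau_N)\le C\varepsilon^{-1}\sqrt{I^N(\tau_N)}+\varepsilon .
$$

*Proof.* Put $\Phi=\psi_{\beta\theta}+\varepsilon_0\langle v\rangle^6$. By Lemma 1 we can choose $\varepsilon_0$ small, and then $\Lambda$ large, so that for some $c_0>0$

$$
(L+\beta\theta K-\gamma)\Phi\le-2c_0\Phi\ \text{ everywhere},\qquad (L+\beta K-\gamma)\Phi\le-c_0\Phi\ \text{ for }|v|>\Lambda .
$$

We estimate (2.5) at times $t\ge\tau_N$, on the event $S^N(\tau_N-T_0)\le\theta$. If $|v_j|>\Lambda$, we bound the sum over $\mathcal S$ by the sum over all $i\ne j$.

For $|v_j|\le\Lambda$, write $G\Phi(z_i,z_j)=h_\ell(x_i-x_j)g_{v_j}(v_i)$, and note that $m(g_{v_*})=K\Phi(v_*)$. The family $\{g_{v_*}:|v_*|\le\Lambda\}$ is compact for the norm $\sup|g|\langle v\rangle^{-8}$. Hence each member is dominated by one of finitely many fixed functions whose integral is arbitrarily close to its own. Apply Lemma 2(a) to these functions with $T=T_0$ large. Since $S^N$ is nonincreasing, we get

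$$
\frac1N\sum_{i\in\mathcal S}G\Phi(z_i,z_j)\le\theta K\Phi(v_j)+c_0\inf\Phi+\eta .
$$

Altogether $\mathcal LX_\Phi\le(-c_0+\eta(t))X_\Phi$, with $\eta(t)$ adapted. So $X_\Phi(t)\exp\int_{\tau_N}^t(c_0-\eta)$ is a nonnegative supermartingale. By the maximal inequality, outside an event of probability $\varepsilon+o(1)$,

$$
X_\Phi(t)\le2\varepsilon^{-1}X_\Phi(\tau_N)\,e^{-c_0(t-\tau_N)}\qquad\text{for }0\le t-\tau_N\le\log^2N .
$$

The Cauchy–Schwarz inequality and (2.2) give $X_\Phi(\tau_N)\le CN\sqrt{I^N(\tau_N)}$ with probability tending to one. Since $\inf\Phi>0$, extinction follows. The second claim follows because $R^N(t)-R^N(0)-\gamma\int_0^tI^N$ is a martingale of variance at most $1/N$. ∎

After time $\tau_N$, none of the three fractions can change by more than $R^N(\infty)-R^N(\tau_N)$.

*Proof of Theorem 2.* By (1.3) and the continuity of $\alpha$, there is $\theta>S_\infty$ with $\alpha(\beta\theta)<\gamma$. Choose a fixed time $\tau$ such that $S(\tau-T_0)<\theta$, $I(\tau)\le\varepsilon^4$ and $R(\infty)-R(\tau)\le\varepsilon$. Apply Lemma 3 on $[0,\tau]$ and Lemma 4 afterwards. This proves the claims on the fractions and on extinction.

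For continuous $\phi$ with $0\le\phi\le1$, apply Lemma 2(a) to $\phi$ and to $1-\phi$. We get

$$
|\mu_S(t)(\phi)-S^N(t-T)m(\phi)|\le Ce^{-\kappa T}+S^N(t-T)-S^N(t)+\eta .
$$

Thus $\mu_S(t)$ is close to $S_\infty m$ in expectation, uniformly for large $t$, once $N$ is large. At such times $\mu_I$ has small mass, and $\mu(t)$ is close to $m$. Theorem 1(i) and the convergence on bounded intervals complete the proof. ∎

### 2.5 One infected particle

We now prove Theorem 3. Put $Z=X_{\langle v\rangle^{10}}$, and let $\rho(t)$ be the supremum in Lemma 2(b) for $g=\langle v\rangle^5$. We have $G\psi\le Ch_\ell(x-x_*)\langle v\rangle^5\langle v_*\rangle^5$ and $|\mathcal I|\le CY$. Hence (2.5) and (1.5) yield

$$
(\lambda-\eta)Y-C\rho Z\le\mathcal LY\le(\lambda+\eta)Y,\qquad \mathcal LZ\le(C+\eta)Y . \tag{2.8}
$$

A collision of $j\in\mathcal I$ with $i$ changes $Y$ by at most $C\langle v_i\rangle^4\langle v_j\rangle^4$. By (2.2), the bracket of the martingale part of $Y$ grows at rate at most $CZ+\eta Y$.

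**Step 1: the branching process.** It satisfies the same bounds with $\eta=\rho=0$. In particular it does not explode.

If $\lambda\le0$, then $\mathsf Y$ is a nonnegative supermartingale and converges. Survival would entail infinitely many deaths, each lowering $\mathsf Y$ by at least $\inf\psi$. Hence $q=1$.

If $\lambda>0$, the bounds show that $e^{-\lambda t}\mathsf Y(t)$ is an $L^2$-bounded martingale. For an ancestor of velocity $v$, we have $\mathbb E_vW=\psi(v)$ and $\mathbb E_vW^2\le C\langle v\rangle^{10}$. So $\mathbb P_v(W>0)$ is bounded below on bounded sets.

It is in fact bounded below everywhere. For $b=0$ it does not depend on $v$. For $b>0$, (1.8) shows that the ancestor is alive and in a fixed ball at time 1 with probability bounded below. On survival, therefore, the conditional probability of $\{W>0\}$ given the past stays bounded below. Lévy's zero–one law gives $\mathbb P(W=0)=q<1$.

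**Step 2: fixed times.** By (2.8), $Y(t)\exp(-\lambda t-\int_0^t\eta)$ is a supermartingale. Hence $\sup_{[0,T]}|\mathcal I|$ is tight. So is $|\mathcal R(T)|$, since recoveries occur at rate $\gamma|\mathcal I|$.

For $g:\mathbb R^3\to[0,1]$, let $g_t(v)$ be the expected product of $g$ over the individuals alive at time $t$, given an ancestor of velocity $v$. It solves

$$
\partial_tg_t=\gamma(1-g_t)+\iint BM(v_*)\big[g_t(v')\big(1-\beta+\beta g_t(v'_*)\big)-g_t(v)\big]\,d\omega\,dv_* .
$$

Apply Dynkin's formula to $\prod_{j\in\mathcal I(t)}g_{T-t}(v_j(t))$, stopped when $|\mathcal I\cup\mathcal R|$ exceeds $\log N$. If all collision partners were susceptible, the drift would be $O(\eta|\mathcal I|)$, by this equation and (2.2). The non-susceptible partners change the drift by at most $C\ell^{-3}N^{-1}\log^2N\,\max_i\langle v_i\rangle$, which is small. Thus

$$
\mathbb E\prod_{j\in\mathcal I(T)}g(v_j(T))\to m(g_T).
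$$

Taking $g=e^{-c\psi}$ for all $c>0$, and $g=0$, we obtain

$$
Y(T)\to\mathsf Y(T)\ \text{ in law},\qquad \mathbb P(Y(T)=0)\to\mathbb P(\mathsf Y(T)=0). \tag{2.9}
$$

Part (i) follows by taking $T$ large. From now on $\lambda>0$.

**Step 3: exponential growth.** Fix $\varepsilon\in(0,1)$. Choose one adapted small process $\eta$ large enough for all the estimates in this step. Let $\zeta$ be the first time at which $e^{-\lambda t}Y(t)>1/\varepsilon$ or $\int_0^t\eta>N^{-c}$, with $c>0$ sufficiently small. The maximal inequality gives $\mathbb P(\zeta\le t_N)\le C\varepsilon+o(1)$. By (2.8),

$$
\mathbb E[Z(t);\,t<\zeta]\le C_\varepsilon e^{\lambda t}. \tag{2.10}
$$

For $t<\zeta\wedge t_N$ we have $I^N(t)\le C_\varepsilon e^{\lambda(t-t_N)}$. Lemma 2(b) then gives

$$
\rho Z\le C_\varepsilon e^{\lambda(t-t_N)/5}Z+\eta Y .
$$

Decompose $e^{-\lambda t}Y(t)$, stopped at $\zeta$, on the interval $[T,t_N-T]$. By (2.10), its martingale part has variance at most $C_\varepsilon e^{-\lambda T}$. The expected total variation of its drift is at most

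$$
C_\varepsilon\int_T^{t_N-T}e^{\lambda(t-t_N)/5}dt+C_\varepsilon N^{-c}\le C_\varepsilon\big(e^{-\lambda T/5}+N^{-c}\big).
$$

Since $\varepsilon$ is arbitrary, for every $\varepsilon'>0$ we obtain

$$
\lim_{T\to\infty}\limsup_{N}\,\mathbb P\Big(\sup_{T\le t\le t_N-T}\big|e^{-\lambda t}Y(t)-e^{-\lambda T}Y(T)\big|>\varepsilon'\Big)=0. \tag{2.11}
$$

Together with (2.9), this proves $W_N\to W$ in law, and so $\limsup\mathbb P(W_N=0)\le q$. Extinction by a fixed time implies $W_N=0$ for large $N$. Hence (2.9) also gives $\liminf\mathbb P(W_N=0)\ge q$.

**Step 4: the outbreak.** Let $(W,F)$ be a subsequential limit in law of $(W_N,\mu^N(t_N+\cdot))$. By Lemma 3, $F$ solves (1.2) on $\mathbb R$. Observe that

$$
e^{-\lambda t}\mu_I(t_N+t)(\psi)=e^{-\lambda(t_N+t)}Y(t_N+t).
$$

The function $\psi$ is continuous and uniformly integrable under $\mu$. So (2.11) implies that $\sup_{t\le-T}|e^{-\lambda t}(u(t),\psi)-W|\to0$ in probability as $T\to\infty$. By monotonicity in $T$, the convergence is almost sure.

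On $\{\zeta>t_N\}$, for $t\le0$, both $I^N(t_N+t)$ and $\gamma\int_0^{t_N+t}I^N$ are at most $C_\varepsilon e^{\lambda t}$. The latter differs from $R^N(t_N+t)$ by a vanishing martingale. Hence $S(-\infty)=1$ almost surely.

Thus $F$ satisfies (1.4) with $w=W$. Since $\mathbb P(W>0)>0$, such a solution exists for some $w>0$, and by time translation for all $w>0$. This completes the proof of Theorem 1.

By uniqueness, $F=F^W$. The map $w\mapsto F^w$ is continuous on $[0,\infty)$ for locally uniform convergence, so the first limit in (2.1) follows.

For the second limit, consider first the times $t\le t_N-T$. There $I^N$, $R^N$ and $1-S^N$ are all bounded by $1-S^N(t_N-T)$, which is arbitrarily small in probability for large $T$. The same holds for $F^{W_N}$.

For $t\ge t_N+T$ there are three cases.

- If $W_N=0$, the infection is already extinct and the fractions are constant.
- The event $\{0<W_N<\varepsilon\}$ has probability tending to zero as $N\to\infty$ and then $\varepsilon\to0$. This follows from $W_N\to W$ and $\mathbb P(W_N=0)\to\mathbb P(W=0)$.
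- If $W_N\ge\varepsilon$, choose $\theta>S_*$ with $\alpha(\beta\theta)<\gamma$, which is possible by (1.3). For $T$ large, $S^w(T-T_0)$ stays below $\theta$ by a fixed margin, uniformly in $w\ge\varepsilon$, and $I^w(T)$ and $R^w(\infty)-R^w(T)$ are uniformly as small as we wish. Lemma 4 with $\tau_N=t_N+T$ now applies as in the proof of Theorem 2.

This gives the second limit in (2.1) and the extinction time. ∎

### 2.6 Earlier results and the mechanical system

The closest rigorous results are due to Ciallella, Pulvirenti and Simonella [CPS1, CPS3]. They prove propagation of chaos at fixed times, with a fixed infection radius, for agents performing independent random flights. In [CPS1] they also show that the corresponding kinetic solutions converge to constants, by an argument similar to (1.14). Equations (1.1) are studied numerically in [CPS2]. A discrepancy with the classical final size is observed there for hard disks and attributed to fast particles. Section 1.4 shows, in three dimensions, that the classical formula fails for the kinetic equations themselves.

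For gases without reactions, stochastic particle limits were obtained in [GM] with delocalized collisions and in [Re] with local ones.

Several ideas used here come from elsewhere. Labels carried by a gas in equilibrium appear in [LS], and Harris' theorem was applied to the linear Boltzmann equation in [CCEY]. The branching approximation and the random time shift are classical for epidemics without collisional dynamics [BD, BR]. What is added here is the control of local densities over logarithmic times, the strict inequality (1.3), and the uniqueness of $F^w$. Together they carry that picture over to (1.1).

The results are limited to stochastic collisions, three dimensions and thermal equilibrium, and we do not expect the exponent $1/12$ to be optimal. For deterministic hard spheres without reactions, the Boltzmann equation is valid as long as its solution is regular [DHM]. We do not prove Theorems 2 and 3 for that dynamics, where (2.4) would need a replacement valid up to times of order $\log N$.

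## References

[BD] F. Ball, P. Donnelly, Strong approximations for epidemic models, *Stochastic Process. Appl.* 55 (1995).

[BR] A. D. Barbour, G. Reinert, Approximating the epidemic curve, *Electron. J. Probab.* 18 (2013).

[CCEY] J. A. Cañizo, C. Cao, J. Evans, H. Yoldaş, Hypocoercivity of linear kinetic equations via Harris's theorem, *Kinet. Relat. Models* 13 (2020).

[CPS1] A. Ciallella, M. Pulvirenti, S. Simonella, Kinetic SIR equations and particle limits, arXiv:2102.07592.

[CPS2] A. Ciallella, M. Pulvirenti, S. Simonella, Inhomogeneities in Boltzmann–SIR models, arXiv:2102.05394.

[CPS3] A. Ciallella, M. Pulvirenti, S. Simonella, Propagation of chaos for a stochastic particle system modelling epidemics, arXiv:2206.09862.

[DHM] Y. Deng, Z. Hani, X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.

[DV] M. D. Donsker, S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, *Proc. Natl. Acad. Sci. USA* 72 (1975).

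[GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988).

[GM] C. Graham, S. Méléard, Stochastic particle approximations for generalized Boltzmann models and convergence estimates, *Ann. Probab.* 25 (1997).

[Gr] H. Grad, Asymptotic theory of the Boltzmann equation II, in *Rarefied Gas Dynamics*, Vol. I, Academic Press (1963).

[HM] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).

[KMK] W. O. Kermack, A. G. McKendrick, A contribution to the mathematical theory of epidemics, *Proc. Roy. Soc. London A* 115 (1927).

[Lo] L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society (2012).

[LS] J. L. Lebowitz, H. Spohn, Microscopic basis for Fick's law for self-diffusion, *J. Stat. Phys.* 28 (1982).

[PS] M. Pulvirenti, S. Simonella, A kinetic model for epidemic spread, arXiv:2005.09967.

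[Re] F. Rezakhanlou, Boltzmann–Grad limits for stochastic hard sphere models, *Comm. Math. Phys.* 248 (2004).
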